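\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tset}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dm}{dem}
\DeclareMathOperator{\lpcut}{\mathsf{lpcut}}
\DeclareMathOperator{\algcut}{\mathsf{algcut}}

\begin{document}

\title{Approximating Sparsest Cut in Low-Treewidth Graphs\\ via Majority Guesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sparsest cut problem asks for a cut with the least capacity per unit of separated demand. On $n$-vertex graphs of treewidth $k$, Chalermsook, Kaul, Mnich, Spoerhase, Uniyal and Vaz achieved factor $O(k^2)$ in time $2^{O(k)}\poly(n)$, and factor $O(1/\eps^2)$ in time $2^{O(k^{1+\eps}/\eps)}\poly(n)$. Their proof uses Markov flow graphs, a variance potential, and three constructions of tree decompositions.

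We give a short, elementary proof of their theorem, which also improves the factors:
\begin{itemize}
\item[(i)] In time $2^{O(k)}\poly(n)$ the factor is $O(k)$, and even $O(k^\eps)$ for each fixed $\eps>0$.
\item[(ii)] For $\eps\in(0,1]$, in time $2^{O(k^{1+\eps}/\eps)}\poly(n)$ the factor is $O(1/\eps)$.
\end{itemize}
The analysis of the rounding needs only a majority guess and the triangle inequality. All the tradeoffs come from one recursion based on Pascal's rule.
\end{abstract}

\section{Introduction}

An instance of sparsest cut is a graph with capacities on its edges and demands between pairs of vertices. We want to split the vertices in two so that the capacity cut is small relative to the demand separated. The problem is $\mathsf{NP}$-hard~\cite{MS90}, and in general graphs it can be approximated within a factor $O(\sqrt{\log n}\log\log n)$ in polynomial time~\cite{ALN08}.

For graphs of treewidth $k$, Chlamt\'a\v{c}, Krauthgamer and Raghavendra~\cite{CKR10} rounded a Sherali--Adams relaxation bag by bag and obtained a factor doubly exponential in $k$ in time $2^{O(k)}\poly(n)$. Gupta, Talwar and Witmer~\cite{GTW13} reached factor $2$ in time $n^{O(k)}$ by conditioning each step on all ancestor bags. Cohen-Addad, M\"omke and Verdugo~\cite{CMV21} reached factor $2$ in time $2^{2^{O(k)}}\poly(n)$. Chalermsook et al.~\cite{CKMSUV} showed that conditioning on a few well-chosen ancestor bags already gives a good factor, at a nearly single-exponential cost. Their theorem is the subject of this paper.

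\paragraph{Broader perspectives.}
A recent preprint~\cite{OAI26} shows that metrics of bounded-treewidth graphs embed into $\ell_1$ with bounded distortion, a case of the conjecture of Gupta, Newman, Rabinovich and Sinclair~\cite{GNRS04}. It gives no explicit dependence on $k$, so it does not yield the tradeoffs considered here.

\subsection{Our Results}

A single statement covers the whole range of parameters.

\begin{theorem}\label{thm:main}
Let $h\ge1$ and $q\ge2$ be integers with $\binom{h+q}{q}\ge k^2$. On graphs of treewidth at most $k$, sparsest cut has a deterministic factor-$4q$ approximation algorithm with run time $2^{O(hk)}\poly(n)$. In particular, for every $\eps\in(0,1]$, factor $\alpha(k)$ is achievable in time $t(k)\poly(n)$ in each of the following cases:
\begin{enumerate}
\item $t(k)=2^{O(k)}$ and $\alpha(k)=8k$.
\item $t(k)=2^{O(k^2)}$ and $\alpha(k)=8$.
\item $t(k)=2^{O(k^{1+\eps}/\eps)}$ and $\alpha(k)=O(1/\eps)$.
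\item $t(k)=2^{O(k/\eps)}$ and $\alpha(k)=O(k^\eps/\eps)$.
\end{enumerate}
The hidden constants and the degree of the polynomial are absolute.
\end{theorem}

Items 1--3 imply the three parts of \cite[Theorem~1.1]{CKMSUV}, which have the same run times and the factors $O(k^2)$, $O(1)$ and $O(1/\eps^2)$. (The range $\eps\in(0,1]$ is that of the journal version; a larger $\eps$ is served by item~2.) The choice $\eps=1/\log_2 k$ in item~3 gives factor $O(\log k)$ in time $k^{O(k)}\poly(n)$, in place of $O(\log^2k)$.

Besides linear programming, the only result we use without proof is the standard construction of a tree decomposition of logarithmic depth.

\subsection{Overview of Techniques}

The algorithm draws a random cut $f\colon V\to\{0,1\}$ from the root of a tree decomposition downwards, remembering the values on a few ancestor bags. On each bag together with the remembered ones, $f$ has exactly the distribution that the LP prescribes. This takes care of the capacities. The difficulty is a demand pair $s,t$ whose vertices lie far apart. Suppose the algorithm separates them with probability $\delta$. We must show that the LP does not separate them much more often.

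Stop at a node between $s$ and $t$, look at the values remembered there, and \textbf{guess the more likely value of $f(s)$}. Given these values, $f(t)$ is independent of $f(s)$, so it predicts $f(s)$ no better than our guess does. Hence the guess is wrong with probability at most $\delta$, and any two such guesses disagree with probability at most $2\delta$. If the two guesses read values that the algorithm holds at the same time, they disagree with the same probability in the LP. If we can get from $s$ to $t$ in $\ell$ such hops, the triangle inequality bounds the LP distance by $2\ell\delta$.

It remains to decide which bags to remember. We show that $h$ bags of memory and $q$ hops suffice for fewer than $\binom{h+q}{q}$ levels.

\paragraph{Relation to earlier work.}
The LP, the rounding and its derandomization follow~\cite{CKR10,GTW13}. The plan of remembering a hierarchy of ancestor bags, so that all paths become effectively short, is due to Chalermsook et al.~\cite{CKMSUV}; our hop number plays the role of their combinatorial diameter. Conditional independence and a triangle inequality at a \emph{single} separator appear in~\cite{GTW13}. The error of the majority guess is called \emph{uncertainty} in \cite[Section~2.2]{OAI26}, where the inequality behind our Lemma~\ref{lem:guess} is combined with the flow theorem of~\cite{CKR10}. The recursion in Section~\ref{sec:scheme} is Griewank's binomial checkpointing~\cite{Gri92} from automatic differentiation.

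Our contribution is to chain the guesses. This replaces the entire rounding analysis of~\cite{CKMSUV}: path simplification, re-rooting, symmetrization, the Markov flow graph with its flow and cut, and the potential lemmas quoted there from~\cite{CKR10}. It also makes the loss linear in the number of hops, where theirs is quadratic. Checkpointing then replaces their bridges, highways and super-highways by one induction.

\subsection{Conclusion \& Open Problems}

We do not settle the main question of~\cite{CKMSUV}, whether factor $2$ is achievable in time $2^{O(k)}\poly(n)$. Items~3 and~4 of Theorem~\ref{thm:main} come within $k^\eps$ of a constant factor in that time, once in the exponent and once in the factor. Removing this $k^\eps$ would be a natural next step.

\section{Preliminaries}

\paragraph{Problem Definition}
We are given graphs $G=(V,E_G)$ and $D=(V,E_D)$ with $|V|=n$ and $E_D\neq\emptyset$, positive rational capacities $\cp_e$ on $E_G$, and positive rational demands $\dm_e$ on $E_D$. For a cut $f\colon V\to\{0,1\}$, let $\cp(f)$ and $\dm(f)$ be the total capacity and the total demand of the pairs whose ends receive different values. The optimum is
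\[
\Phi=\min\{\cp(f)/\dm(f) : \dm(f)>0\}.
\]
Only $G$ is assumed to have treewidth at most $k$, where $k\ge 1$. The notation $\poly(n)$ includes a polynomial in the bit length of the weights.

\paragraph{Tree decomposition}
A tree decomposition of $G$ is a tree $\tset$ with a bag $B_v\subseteq V$ at each node $v$, such that every vertex and every edge of $G$ lies in some bag, and the nodes whose bags contain a given vertex form a subtree. Its width is the largest bag size minus one, and the treewidth of $G$ is the least possible width.

In time $2^{O(k)}n$ one can find a decomposition of width at most $5k+4$~\cite{BDDFLP16}. In polynomial time, a decomposition of width $k'$ can be turned into a rooted binary one of width at most $3k'+2$ and depth $O(\log n)$~\cite{Bod88}. We fix the resulting tree $\tset$. It has $\poly(n)$ nodes, bags of size $O(k)$, and levels $1,\dots,d$ with $d=O(\log n)$, the root $r$ being on level~$1$. We write $p(v)$ for the parent of $v$, and $\tau(x)$ for the highest node whose bag contains the vertex $x$. A node counts as its own ancestor.

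\section{Algorithm and Hop Number}

We first describe what the algorithm may remember, and then bound its approximation factor in these terms.

\subsection{Memory Schemes}

\begin{definition}[Memory scheme]
A \emph{memory scheme} assigns a set $R_v\subseteq V$ to every node $v$ so that
\[
B_v\subseteq R_v\subseteq L_v,\qquad\text{where } L_v:=R_{p(v)}\cup B_v \text{ and } R_{p(r)}:=\emptyset .
\]
Its \emph{size} is $M=\max_v|L_v|$.
\end{definition}

The algorithm will hold the values on $L_v$ while it works at $v$, and pass those on $R_v$ to the children of $v$.

\begin{definition}[Hop number]
Two nodes $u,v$ are \emph{linked} if $R_u\cup R_v\subseteq L_w$ for some node $w$. The scheme has \emph{hop number} at most $q$ if from any node one can walk down to any of its descendants in at most $q$ hops, each going from a node to a proper descendant linked to it.
\end{definition}

\subsection{Algorithm Description and Overview}

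\paragraph{The relaxation.}
Call a vertex set \emph{local} if it is contained in $L_v\cup\{s\}$ for some node $v$ and vertex $s$. Every pair of vertices is local. The LP has a variable $z_X(a)\ge0$ for each local $X$ and each $a\in\{0,1\}^X$. It requires $z_X$ to be the marginal of $z_Y$ whenever $X\subseteq Y$ are local. Writing $y_e=z_e(0,1)+z_e(1,0)$ for a pair $e$, we
\[
\text{minimize }\sum_{e\in E_G}\cp_e y_e\qquad\text{subject to }\sum_{e\in E_D}\dm_e y_e=1 .
\]
This LP has size $2^{O(M)}\poly(n)$. Its value is at most $\Phi$: for an optimal cut $f^*$, let each $z_X$ put mass $1/\dm(f^*)$ on $f^*|_X$.

In an optimal solution all $z_X$ have the same positive total mass. Dividing by it gives consistent probability distributions $\mu_X$. Thus an event that depends only on the values on a local set has a well-defined probability $\Pr_\mu$. With $\lpcut(s,t)=\Pr_\mu[f(s)\ne f(t)]$ we have
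\begin{equation}\label{eq:lp}
\sum_{e\in E_G}\cp_e\lpcut(e)\le\Phi\sum_{e\in E_D}\dm_e\lpcut(e)
\qquad\text{and}\qquad \sum_{e\in E_D}\dm_e\lpcut(e)>0 .
\end{equation}

\paragraph{The rounding.}
Visit the nodes of $\tset$, parents before children. At node $v$ the values of $f$ on $R_{p(v)}$ are already fixed. Extend them to $L_v$ by sampling from $\mu_{L_v}$ conditioned on these values.

The set $R_{p(v)}$ contains $B_{p(v)}$ and is covered by the bags of the proper ancestors of $v$. Therefore $L_v\setminus R_{p(v)}=\{x:\tau(x)=v\}$, and each vertex $x$ gets its value exactly once, at $\tau(x)$. We write $\Pr$ and $\E$ without a subscript for this experiment, and put $\algcut(s,t)=\Pr[f(s)\ne f(t)]$.

\begin{lemma}\label{lem:marginal}
For every node $v$, the restriction $f|_{L_v}$ has distribution $\mu_{L_v}$.
\end{lemma}
\begin{proof}
This is clear at the root. At any other node, induction and $R_{p(v)}\subseteq L_{p(v)}$ show that $f|_{R_{p(v)}}$ has distribution $\mu_{R_{p(v)}}$. This is a marginal of $\mu_{L_v}$, so the conditional sampling is well defined and produces $\mu_{L_v}$.
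\end{proof}

The next two subsections prove the following guarantee.

\begin{theorem}\label{thm:round}
Given a memory scheme of size $M$ and hop number at most $q$, where $q\ge1$, the rounding satisfies
\[
\lpcut(s,t)\le 4q\cdot\algcut(s,t)\qquad\text{for all }s,t\in V.
\]
Consequently, a factor-$4q$ approximation can be computed in time $2^{O(M)}\poly(n)$.
\end{theorem}

\subsection{Step 1: Guessing at One Node}

\begin{lemma}\label{lem:guess}
Let $u$ be an interior node of the path in $\tset$ from $\tau(s)$ to $\tau(t)$. There is a $\{0,1\}$-valued function $g$ of $f|_{R_u}$ with $\Pr[g\ne f(s)]\le\algcut(s,t)$.
\end{lemma}
\begin{proof}
One of the two neighbors of $u$ on the path is a child of $u$, and the subtree rooted at that child contains exactly one of $\tau(s),\tau(t)$. No step outside this subtree reads a value sampled inside it, so we may perform the steps inside it last. The only outside values that they read are those on $R_u$. Hence $f(s)$ and $f(t)$ are independent given $f|_{R_u}$.

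Condition on a value of $f|_{R_u}$, and let $\beta$ and $\gamma$ be the conditional probabilities of $f(s)=1$ and $f(t)=1$. Put $g=1$ if $\beta\ge1/2$, and $g=0$ otherwise. The conditional probability of $g\ne f(s)$ is
\[
\min\{\beta,1-\beta\}\le(1-\gamma)\beta+\gamma(1-\beta),
\]
and the right side is the conditional probability of $f(s)\ne f(t)$. Now average over $f|_{R_u}$. (On assignments of probability zero, define $g$ arbitrarily.)
\end{proof}

\subsection{Step 2: Chaining the Guesses}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $\delta=\algcut(s,t)$. If $\tau(s)=\tau(t)$, then $\lpcut(s,t)=\delta$ by Lemma~\ref{lem:marginal}. Otherwise, hop from the lowest common ancestor of $\tau(s)$ and $\tau(t)$ down to each of them. This gives distinct nodes $\tau(s)=u_0,u_1,\dots,u_\ell=\tau(t)$ on the path between them, with $\ell\le2q$ and consecutive nodes linked.

Let $g_0=f(s)$ and $g_\ell=f(t)$. For $0<i<\ell$, let $g_i$ be the guess that Lemma~\ref{lem:guess} provides at $u_i$. For all $0\le i\le\ell$, then, $g_i$ is a function of $f|_{R_{u_i}}$ and $\Pr[g_i\ne g_0]\le\delta$.

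Fix $i\ge1$, and take $w$ with $R_{u_{i-1}}\cup R_{u_i}\subseteq L_w$. Both $g_{i-1}$ and $g_i$ are functions of $f|_{L_w}$, so Lemma~\ref{lem:marginal} gives
\[
\Pr_\mu[g_{i-1}\ne g_i]=\Pr[g_{i-1}\ne g_i]\le\Pr[g_{i-1}\ne g_0]+\Pr[g_i\ne g_0]\le2\delta .
\]
All three of $g_0,g_{i-1},g_i$ are functions of the values on the local set $L_w\cup\{s\}$. The triangle inequality in the distribution $\mu_{L_w\cup\{s\}}$ therefore gives
\[
\Pr_\mu[g_0\ne g_i]\le\Pr_\mu[g_0\ne g_{i-1}]+2\delta .
\]
Summing over $i$, we get $\lpcut(s,t)=\Pr_\mu[g_0\ne g_\ell]\le2\ell\delta\le4q\delta$.

Every edge $e$ of $G$ lies in a bag, so $\algcut(e)=\lpcut(e)$ by Lemma~\ref{lem:marginal}. Together with \eqref{eq:lp}, this shows
\begin{equation}\label{eq:exp}
\E[\cp(f)]\le4q\Phi\cdot\E[\dm(f)]\qquad\text{and}\qquad\E[\dm(f)]>0 .
\end{equation}
The method of conditional expectations now finds a cut of ratio at most $4q\Phi$ in time $2^{O(M)}\poly(n)$. The routine details are in Lemma~\ref{lem:derand}.
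\end{proof}

\section{Memory Schemes with Few Hops}\label{sec:scheme}

What a node remembers will depend only on its level: a node on level $i$ keeps the bags of its ancestors on a set $K_i$ of levels.

\subsection{Checkpoints}

Given such sets, call a pair $i<j$ a \emph{jump} if $K_i\subseteq K_{j-1}$. That is, everything kept on level $i$ is still available on arrival at level $j$.

\begin{lemma}\label{lem:pascal}
Let $h,q,d\ge0$ be integers with $d<\binom{h+q}{q}$. There are sets $K_0=\emptyset,K_1,\dots,K_d$, each of size at most $h$, such that
\begin{itemize}
\item[(a)] $i\in K_i\subseteq K_{i-1}\cup\{i\}$ for $1\le i\le d$, and
\item[(b)] for $1\le i\le j\le d+1$, one can get from $i$ to $j$ in at most $q$ jumps.
\end{itemize}
They can be computed in time polynomial in $h$, $q$ and $d$.
\end{lemma}
\begin{proof}
We use induction on $d$; the case $d=0$ is trivial. If $d\ge1$, then $h,q\ge1$. Place a checkpoint on level $c=\min\{d,\binom{h+q-1}{q-1}\}$. By Pascal's rule,
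\[
c-1<\binom{h+q-1}{q-1}\qquad\text{and}\qquad d-c<\binom{h+q-1}{q}.
\]
So induction provides $K_0,\dots,K_{c-1}$ for the parameters $(h,q-1)$, and $K'_0,\dots,K'_{d-c}$ for the parameters $(h-1,q)$. From level $c$ on, forget all earlier levels and keep the checkpoint:
\[
K_{c+i}=\{c\}\cup\{c+j: j\in K'_i\}\qquad(0\le i\le d-c).
\]
The size bound and (a) are immediate. For (b), if $j\le c$ use the jumps of the first family, and if $i>c$ use those of the second, shifted by $c$. If $i\le c<j$, get from $i$ to $c$ in at most $q-1$ jumps. One more jump reaches $j$, because $K_c=\{c\}\subseteq K_{j-1}$.

The recursion places $d$ checkpoints in total, so it takes polynomial time.
\end{proof}

For example, with $h=q=2$ and $d=5$ the sets $K_1,\dots,K_5$ are $\{1\},\{1,2\},\{3\},\{3,4\},\{3,5\}$.

\begin{corollary}\label{cor:depth}
If $d<\binom{h+q}{q}$, then a factor-$4q$ approximation can be computed in time $2^{O(hk)}\poly(n)$.
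\end{corollary}
\begin{proof}
Lowering $h$ or $q$ to $d$ preserves the hypothesis, so assume $h,q\le d$. For a node $v$ on level $i$, let $R_v$ be the union of the bags of those ancestors of $v$ whose levels are in $K_i$. By (a) this is a memory scheme, and its size is $O(hk)$.

Suppose $u$ is an ancestor of $v$ and their levels form a jump. Then $R_u\subseteq R_{p(v)}\subseteq L_v$, and also $R_v\subseteq L_v$, so $u$ and $v$ are linked. By (b) the hop number is at most $q$, and Theorem~\ref{thm:round} applies.
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d<k^2$, then $d<\binom{h+q}{q}$ and Corollary~\ref{cor:depth} proves the first claim. If $d\ge k^2$, apply the corollary instead with $h'=\lceil\sqrt{2d}\,\rceil$ and $q'=2$, which satisfy $\binom{h'+2}{2}>d$. The factor is $8\le4q$. The run time is $\poly(n)$, since $h'k=O(d)=O(\log n)$.

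Items~1 and~2 are the choices $(h,q)=(2,2k)$ and $(h,q)=(2k,2)$. For item~3, take $q=\lceil2/\eps\rceil$ and $h=\lceil qk^\eps\rceil$, so that
\[
\binom{h+q}{q}\ge(h/q)^q\ge k^{\eps q}\ge k^2 .
\]
Exchanging these values of $h$ and $q$ gives item~4.
\end{proof}

\appendix
\section{Derandomization}

This step is standard~\cite{CKR10,GTW13}, and we include it to keep the paper self-contained.

\begin{lemma}\label{lem:derand}
If the rounding satisfies \eqref{eq:exp}, then a cut of ratio at most $4q\Phi$ can be found deterministically in time $2^{O(M)}\poly(n)$.
\end{lemma}
\begin{proof}
For a partial assignment $b$, let $\cp[b]$ and $\dm[b]$ be the expectations of $\cp(f)$ and $\dm(f)$, each multiplied inside the expectation by the indicator that $f$ extends $b$. Start with the empty assignment and fix the vertices one at a time. Of the two extensions, always choose one that minimizes $\cp[b]/\dm[b]$ among those with $\dm[b]>0$. Both quantities are nonnegative and add up over the two extensions, so such a choice exists and the ratio does not increase. The ratio starts at most $4q\Phi$ and ends as the ratio of a single cut.

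Each of $\cp[b]$ and $\dm[b]$ is a weighted sum of $O(n^2)$ probabilities of the form $\Pr[f\text{ extends }b']$. To compute one of them, work from the leaves upwards. For each node $v$ and each $a$ in the support of $\mu_{R_{p(v)}}$, let
\[
P_v(a)=\sum_{a'}\frac{\mu_{L_v}(a')}{\mu_{R_{p(v)}}(a)}\prod_{w\text{ child of }v}P_w(a'|_{R_v}),
\]
where $a'$ ranges over the assignments in the support of $\mu_{L_v}$ that extend $a$ and agree with $b'$. This is the probability, given $f|_{R_{p(v)}}=a$, that $f$ agrees with $b'$ on all sets $L_w$ in the subtree of $v$. The value at the root is the desired probability.

The computation takes $2^{O(M)}\poly(n)$ arithmetic operations. The product of the denominators of all the displayed fractions is a common denominator for the $P_v(a)$, so bit lengths obey the same bound.
\end{proof}

\end{document}
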